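\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{SYZ bases and mirrors of double cover Calabi--Yau varieties}
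\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study maximal degenerations of Calabi--Yau double covers \(Y\to X\) in any dimension, where the base \(X\) is an arbitrary rationally connected variety. We prove that the covering involution acts on the SYZ base as a reflection with collapsible quotient. For smooth \(Y\), we deduce that the intrinsic mirror of Gross and Siebert is again a branched double cover \(Y^{\vee}\to X^{\vee}\), defined by an anti-bicanonical section. For simply connected \(Y\), we prove the sphere conjecture of Kontsevich and Soibelman whenever the SYZ base is a manifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations}
Hosono, Lee, Lian, and Yau \cite{HLLY} attached to a dual pair of nef-partitions two Calabi--Yau double covers of toric manifolds, and conjectured that they are mirror to each other. They verified the duality of Hodge numbers for threefolds. Harder and Lee \cite{HL} extended this to all dimensions, and Lee, Lian, and Yau \cite{LLY} carried out a quantum test.

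A notable feature of this construction is that the mirror of a double cover is a double cover. The same phenomenon occurs for \(K3\) surfaces with an anti-symplectic involution \cite{Vo,GW,AE} and for Berglund--H\"ubsch hypersurfaces \cite{CKV}. In these cases it is derived from monomial combinatorics or from the Torelli theorem. Neither tool is available for a double cover of a general Fano manifold.

The proposal of Strominger, Yau, and Zaslow \cite{SYZ} suggests where to look for a general explanation. Near a large complex structure limit, a Calabi--Yau \(n\)-fold and its mirror should be dual torus fibrations over a common base. The algebraic model of this base is the \emph{essential skeleton} \(\Sigma\) of the degeneration \cite{NX}. Gross and Siebert \cite{GS} construct the \emph{intrinsic mirror} from a ring with a basis indexed by the integral points of the cone over \(\Sigma\).

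Kontsevich and Soibelman \cite{KS} conjectured that the base is an \(n\)-sphere when the Calabi--Yau manifold is simply connected with holonomy \(\mathrm{SU}(n)\). Koll\'ar and Xu \cite{KX} proved this for \(\Sigma\) when \(n\le 3\), and when \(n=4\) for Kulikov degenerations. For \(n\ge 5\) there is a new difficulty, even if \(\Sigma\) is known to be a manifold. Hodge theory controls only the rational homology of \(\Sigma\), and a simply connected rational homology sphere, such as \(\mathrm{SU}(3)/\mathrm{SO}(3)\), need not be a sphere.

\subsection{Statements of main results}
We address both questions for double covers. A \emph{Calabi--Yau double cover} is a double cover \(Y\to X\) such that \(Y\) has canonical singularities, \(K_{Y}\sim 0\), and \(X\) is rationally connected. This class contains the varieties of \cite{HLLY}. It also contains every projective manifold with holonomy \(\mathrm{SU}(n)\) that has an involution fixing a divisor (Proposition \ref{prop:covers}).

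Fix a maximal degeneration \(\cY\to C\) of \(n\)-dimensional Calabi--Yau double covers (see \S\ref{subsec:degenerations} for the definition). Let \(Y\) be a general fiber, \(\iota\) the covering involution, and \(\Sigma\) the essential skeleton.

\begin{theorem}[={\bf Theorem}~\ref{thm:reflection}]
The fixed set of \(\iota\) on \(\Sigma\) has dimension \(n-1\), and \(Q=\Sigma/\iota\) is a collapsible polyhedron.
\end{theorem}

\begin{theorem}[={\bf Theorem}~\ref{thm:sphere}]
Assume that \(\rH^{1}(Y,\FF_{2})=0\). If \(\Sigma\) is a manifold, then it is the double of \(Q\) and is homeomorphic to \(S^{n}\). If moreover \(Q\) is a PL manifold, then \(Q\) is a PL ball and \(\iota\) is PL equivalent to a linear reflection of \(S^{n}\).
\end{theorem}

The manifold hypothesis holds for Kulikov degenerations with \(n\le 5\), so the theorem is unconditional for them (Corollary \ref{cor:five}). The next result needs neither hypothesis.

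\begin{theorem}[={\bf Theorem}~\ref{thm:mirror}]
Assume that \(Y\) is smooth, and let \(Y^{\vee}\) be its intrinsic mirror for an \(\iota\)-invariant polarization. Then \(\iota\) induces an involution of \(Y^{\vee}\) whose fixed locus has codimension one. The base of the quotient map \(\pi^{\vee}\colon Y^{\vee}\to X^{\vee}\) is Cohen--Macaulay, \(\rH^{i}(X^{\vee},\sO)=0\) for \(i>0\), and
\[
\pi^{\vee}_{\ast}\sO_{Y^{\vee}}\simeq \sO_{X^{\vee}}\oplus\omega_{X^{\vee}}.
\]
\end{theorem}

The polyhedron \(Q\) plays the role of the moment polytope of \(X^{\vee}\). For the covers of \cite{HLLY} it is the Batyrev--Borisov dual polytope \(\nabla\) (Example \ref{ex:nef}).

The idea is to work on \(X\) instead of \(Y\). De Fernex, Koll\'ar, and Xu \cite{dFKX} proved that degenerations of rationally connected varieties have contractible dual complexes. This is a statement with integral coefficients, so it sees the torsion that Hodge theory misses. We refine their argument to obtain collapsibility, and then transfer the information to \(Y\) and \(Y^{\vee}\). Quotients of skeleta were studied in \cite{KX,BM}, and dual complexes of Mori fiber spaces in \cite{Ma}.

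\begin{remark}
We do not prove the sphere conjecture in general. For Kulikov degenerations with \(n\ge 6\), the manifold hypothesis is a consequence of the conjecture on dual complexes of log Calabi--Yau pairs studied in \cite{KX}, which we do not treat. We also do not prove that \(Y^{\vee}\) is normal, and we do not compute its Hodge numbers.
\end{remark}

The ground field is \(\CC\), and \(n\ge 2\). For singularities of pairs we follow \cite{Ko}.

\section{Preliminaries}
\subsection{Calabi--Yau double covers}
\begin{definition}
A \emph{Calabi--Yau double cover} is a finite morphism \(\pi\colon Y\to X\) of degree two between normal projective varieties such that \(Y\) has canonical singularities, \(K_{Y}\sim 0\), and \(X\) is rationally connected.
\end{definition}

Let \(B\) be the branch divisor, which may be zero. Then \(K_{Y}=\pi^{\ast}(K_{X}+\frac12B)\), so \((X,\frac12 B)\) is klt and \(K_{X}+\frac12B\sim_{\QQ}0\). The second part of the following proposition goes back to Koll\'ar and Larsen \cite{KL}.

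\begin{proposition}\label{prop:covers}\hfill
\begin{itemize}
\item[(a)] The covering involution of a Calabi--Yau double cover acts by \(-1\) on \(\rH^{0}(Y,\omega_{Y})\).
\item[(b)] Let \(Y\) be a projective \(n\)-fold with a K\"ahler metric of holonomy \(\mathrm{SU}(n)\). If a nontrivial involution \(\iota\) fixes a divisor pointwise, then \(Y\to Y/\iota\) is a Calabi--Yau double cover.
\end{itemize}
\end{proposition}
\begin{proof}
(a) An invariant form descends to a section of \(\omega_{X}\). Since \(X\) has rational singularities, this section extends to a resolution. A rationally connected manifold has no nonzero holomorphic top form.

(b) The quotient \(X\) is \(\QQ\)-factorial with \(-K_{X}\equiv\frac12B\ne0\), so it is uniruled. Let \(Z\) be a smooth projective model of the base of its maximal rationally connected fibration. Then \(d=\dim Z<n\), and \(K_{Z}\) is pseudo-effective by \cite{GHS,BDPP}. If \(d>0\), the rational map \(Y\dashrightarrow Z\) gives a saturated subsheaf of \(\Omega^{1}_{Y}\) of rank \(d\) with pseudo-effective determinant. This contradicts the stability of \(\Omega^{1}_{Y}\). Hence \(d=0\).
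\end{proof}

\subsection{Degenerations and their skeleta}\label{subsec:degenerations}
Let \((C,0)\) be a smooth pointed curve with local parameter \(t\). We shrink \(C\) around \(0\) when necessary.

\begin{definition}
A \emph{degeneration of Calabi--Yau double covers} is a flat projective morphism \(\cY\to C\) from a normal variety, together with an involution \(\iota\) over \(C\), such that
\begin{itemize}
\item the fiber \(Y_{0}\) is reduced, \((\cY,Y_{0})\) is log canonical, and \(K_{\cY}\sim0\);
\item \(Y_{s}\to Y_{s}/\iota\) is a Calabi--Yau double cover for \(s\neq0\).
\end{itemize}
\end{definition}

Every projective family of Calabi--Yau double covers over \(C\setminus\{0\}\) extends in this way after a finite base change. One takes the stable limit of \((Y_{s},\epsilon H_{s})\) for an invariant ample divisor \(H\) and a small \(\epsilon>0\) \cite{KX2}. The involution extends because the stable limit is unique.

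We recall the notion of a skeleton from \cite{dFKX,NX}. Let \((\cW,\Gamma)\) be a log canonical pair, projective over \(C\), whose log canonical centers all lie over \(0\). Its \emph{skeleton} is the space of quasi-monomial valuations \(v\) of log discrepancy zero with \(v(t)=1\). It is identified with the dual complex \(\cD(D)\), where \(D\) is the coefficient one part of the boundary on any dlt modification. The open cell attached to a stratum \(W\) of \(D\) consists of the valuations that are monomial, with positive weights, at the generic point of \(W\). Crepant birational pairs have PL homeomorphic skeleta \cite[Proposition 11]{dFKX}.

\begin{definition}
The \emph{essential skeleton} \(\Sigma\) is the skeleton of \((\cY,Y_{0})\). The degeneration is \emph{maximal} if \(\dim\Sigma=n\). It is \emph{Kulikov} if \((\cY,Y_{0})\) is crepant birational to a projective degeneration with smooth total space and reduced simple normal crossing special fiber. We do not require \(\iota\) to be regular on that model.
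\end{definition}

We use the following result of Koll\'ar and Xu.

\begin{theorem}[{\cite[Theorem 2 and \S\S31--33]{KX}}]\label{thm:KX}
Let \((W,D)\) be a projective dlt pair of dimension \(d+1\) with \(K_{W}+D\sim0\), such that \(D\) has a zero-dimensional stratum. Then \(\cD(D)\) has the rational homology of \(S^{d}\). If \(W\) is smooth and \(d\ge2\), then \(\cD(D)\) is simply connected.
\end{theorem}

The next lemma is well known; compare \cite{NX,KX}.

\begin{lemma}\label{lem:skeleton}
For a maximal degeneration, \(\Sigma\) is a connected, closed, orientable rational homology \(n\)-manifold. If \(\rH^{1}(Y,\FF_{2})=0\), then \(\rH^{1}(\Sigma,\FF_{2})=0\).
\end{lemma}
\begin{proof}
Let \((\cW,D)\) be a dlt modification of \((\cY,Y_{0})\). Then \(D\) is the reduced special fiber, which is connected, and \(K_{\cW}+D\sim 0\). All minimal strata have the same dimension \cite[Theorem 4.40]{Ko}, so they are points. The link of the cell of a stratum \(W\) is the dual complex of the pair on \(W\) obtained by adjunction. By Theorem \ref{thm:KX}, \(\Sigma\) is a closed rational homology manifold.

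The iterated residues of a generator of \(\omega_{\cW}(D)\) assign a nonzero number to each oriented \(n\)-cell. By the residue theorem on the one-dimensional strata, they form a cycle. Hence \(\Sigma\) is orientable.

A nonzero class in \(\rH^{1}(\Sigma,\FF_{2})\) glues the trivial double covers of the components of \(D\) to a connected \'etale double cover of \(D\). This extends to the part of \(\cW\) over a small disc. Suppose that its general fiber is disconnected. Then its Stein factorization is a connected double cover of the disc, branched only over \(0\). So all components of the special fiber have even multiplicity, although \(Y_{0}\) is reduced. Therefore a resolution of \(Y\) has a connected \'etale double cover. By \cite{Ta}, so does \(Y\).
\end{proof}

\subsection{Collapsible polyhedra}
We call a compact polyhedron \emph{collapsible} if it collapses to a point in the PL sense \cite[Chapter 3]{RS}. This property is invariant under PL homeomorphisms and implies contractibility. By a theorem of Whitehead, a collapsible PL manifold is a PL ball \cite[Corollary 3.28]{RS}.

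A normal projective variety \(X\) is \emph{of Calabi--Yau type} if there is an effective \(\QQ\)-divisor \(\Gamma\) such that \((X,\Gamma)\) is klt and \(K_{X}+\Gamma\sim_{\QQ}0\).

\begin{theorem}\label{thm:collapsible}
Let \(f\colon\cX\to C\) be a surjective projective morphism with connected fibers, and let \(F=f^{-1}(0)_{\mathrm{red}}\). Assume that \((\cX,F)\) is \(\QQ\)-factorial and dlt, and that the very general fiber is rationally connected and of Calabi--Yau type. Then \(\cD(F)\) is collapsible.
\end{theorem}
\begin{proof}
See Appendix \ref{app:collapsible}.
\end{proof}

\section{The SYZ base of a Calabi--Yau double cover}
From now on, \(\cY\to C\) is a maximal degeneration of Calabi--Yau double covers. Let \(\pi\colon\cY\to\cX=\cY/\iota\) be the quotient, \(F\) the reduced special fiber of \(\cX\), and \(\cB\) the horizontal part of the branch divisor. Then
\[
K_{\cY}+Y_{0}=\pi^{\ast}\bigl(K_{\cX}+\tfrac12\cB+F\bigr).
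\]
Hence \((\cX,\frac12\cB+F)\) is log canonical, and it is klt outside \(F\). Let \(Q\) be its skeleton. We fix a \(\QQ\)-factorial dlt modification \((\cX',\frac12\cB'+F')\), so that \(Q=\cD(F')\). Here \(F'\) is the whole reduced special fiber of \(\cX'\).

\subsection{The covering involution}
\begin{proposition}\label{prop:quotient}
Restriction of valuations identifies \(Q\) with \(\Sigma/\iota\), and the cells of \(Q\) lift to a PL cell decomposition of \(\Sigma\). Each open cell of \(Q\) has either one lift, fixed pointwise by \(\iota\), or two lifts, exchanged by \(\iota\). Every \(n\)-cell has two lifts.
\end{proposition}
\begin{proof}
Let \(\cY'\) be the normalization of \(\cX'\) in the function field of \(\cY\), and let \(D'\) be its reduced special fiber. The pair \((\cY',D')\) is crepant birational to \((\cY,Y_{0})\), and it is crepant and finite over \((\cX',\frac12\cB'+F')\). So a valuation lies in \(\Sigma\) if and only if its restriction lies in \(Q\); see \cite[\S2.3]{Ko}. The Galois group acts transitively on the extensions of a valuation. This gives \(Q=\Sigma/\iota\).

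Let \(W\) be a stratum of \(F'\), cut out at its generic point by the equations \(z_{0},\ldots,z_{k}\) of the components containing it. At this point \(\cX'\) is smooth and \(\cB'\) is absent. So \(\cY'\) is given there by
\begin{equation}\label{eq:local}
y^{2}=u\,z_{0}^{a_{0}}\cdots z_{k}^{a_{k}},\qquad a=(a_{0},\ldots,a_{k})\in\{0,1\}^{k+1},
\end{equation}
where \(u\) is a unit. In particular \((\cY',D')\) is toroidal over this point, and each of its cells over the cell of \(W\) maps linearly and bijectively onto it.

A monomial valuation at \(W\) has two extensions exactly when the initial form of the right side of \eqref{eq:local} is a square in \(\CC(W)(z_{0},\ldots,z_{k})\). This means that \(a=0\) and that \(u|_{W}\) is a square in \(\CC(W)\). The condition depends only on \(W\), which proves the second assertion.

Now let \(W\) be a point. We must show that \(a=0\). Otherwise there is a single point \(w\in\cY'\) over \(W\), and it is fixed by \(\iota\). Near \(w\), the sheaf \(\omega_{\cY'}(D')\) is generated by the invariant form
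\[
\mathrm{d}\log z_{0}\wedge\cdots\wedge\mathrm{d}\log z_{n}.
\]
It is also generated by the pullback of a generator of \(\omega_{\cY}(Y_{0})\), which is anti-invariant by Proposition \ref{prop:covers}(a). The ratio of the two forms is an anti-invariant function that does not vanish at the fixed point \(w\). This is impossible.
\end{proof}

We denote by \(\Phi\subset\Sigma\) the fixed set of \(\iota\). It is a subcomplex, and it maps isomorphically onto a subcomplex of \(Q\).

\begin{theorem}\label{thm:reflection}
The polyhedron \(Q=\Sigma/\iota\) is collapsible, and \(\dim\Phi=n-1\). Moreover, \(\Sigma\) is a rational homology sphere and \(\iota\) acts by \(-1\) on \(\rH^{n}(\Sigma,\QQ)\).
\end{theorem}
\begin{proof}
Since \(\cX'\) is \(\QQ\)-factorial, the pair \((\cX',F')\) is dlt. Its general fiber is a small modification of \(Y/\iota\), so it is rationally connected and of Calabi--Yau type. By Theorem \ref{thm:collapsible}, \(Q\) is collapsible.

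Let \(\sigma\) be an \((n-1)\)-cell of \(Q\) that is a face of exactly \(j\) cells of dimension \(n\). These have \(2j\) lifts. By Lemma \ref{lem:skeleton}, each lift of \(\sigma\) is a face of exactly two \(n\)-cells. Thus \(j=1\) if \(\sigma\subset\Phi\), and \(j=2\) otherwise. Write \([Q]\) for the sum of the \(n\)-cells of \(Q\), and \([\Phi]\) for the sum of the \((n-1)\)-cells of \(\Phi\). We have shown that
\begin{equation}\label{eq:boundary}
\partial[Q]=[\Phi]\quad\text{with coefficients in }\FF_{2}.
\end{equation}
Since \([Q]\neq0\) and \(\rH_{n}(Q,\FF_{2})=0\), we obtain \([\Phi]\ne0\). No \(n\)-cell is fixed, so \(\dim\Phi=n-1\).

The involution exchanges the two \(n\)-cells adjacent to a fixed \((n-1)\)-cell. Hence it reverses the orientation of \(\Sigma\). The invariant part of \(\rH^{i}(\Sigma,\QQ)\) is \(\rH^{i}(Q,\QQ)\), which vanishes for \(i>0\). By Poincar\'e duality, the anti-invariant part of \(\rH^{i}(\Sigma,\QQ)\) is dual to the invariant part of \(\rH^{n-i}(\Sigma,\QQ)\). So it vanishes for \(i<n\).
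\end{proof}

\subsection{The sphere theorem}
\begin{theorem}\label{thm:sphere}
Assume that \(\rH^{1}(Y,\FF_{2})=0\).
\begin{itemize}
\item[(a)] If the degeneration is Kulikov, or if \(\Sigma\) is an integral homology manifold, then \(\Sigma=Q\cup_{\Phi}Q\), and \(\iota\) exchanges the two copies of \(Q\).
\item[(b)] If \(\Sigma\) is an integral homology manifold, then it is homotopy equivalent to \(S^{n}\). If it is a topological manifold, then it is homeomorphic to \(S^{n}\).
\item[(c)] If, in the situation of {\rm(a)}, \(Q\) is a PL manifold with boundary, then \(Q\) is a PL ball and \(\iota\) is PL equivalent to a linear reflection of \(S^{n}\).
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Lemma \ref{lem:skeleton}, \(\rH^{1}(\Sigma,\FF_{2})=0\). We first show that
\begin{equation}\label{eq:vanishing}
\rH_{n-1}(\Sigma,\FF_{2})=0.
\end{equation}
For a homology manifold this is Poincar\'e duality. In the Kulikov case, use the cell structure of a Kulikov model, and let \(\Sigma^{\circ}\) be the complement of the cells of dimension at most \(n-3\). The links of dimension \(0\) and \(1\) are spheres, so \(\Sigma^{\circ}\) is a manifold. The other links are simply connected by Theorem \ref{thm:KX}. Adding back the removed cells in order of decreasing dimension therefore does not change \(\rH^{1}\). Poincar\'e duality on \(\Sigma^{\circ}\) gives
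\[
\rH_{n-1}(\Sigma,\FF_{2})\simeq\rH^{\mathrm{BM}}_{n-1}(\Sigma^{\circ},\FF_{2})\simeq\rH^{1}(\Sigma^{\circ},\FF_{2})=0 .
\]

We return to the cell structure of Proposition \ref{prop:quotient}. By \eqref{eq:boundary}, \([\Phi]\) is a cycle in \(\Phi\), and hence in \(\Sigma\). By \eqref{eq:vanishing}, there is a set \(A\) of \(n\)-cells of \(\Sigma\) with \(\partial A=[\Phi]\). Then \(A+\iota A\) is an \(n\)-cycle. Since \(\Sigma\) is a connected rational homology manifold, any two \(n\)-cells are joined by a chain of adjacent \(n\)-cells. So \(A+\iota A\) is either zero or the sum of all \(n\)-cells.

Of the two \(n\)-cells adjacent to a fixed \((n-1)\)-cell, exactly one lies in \(A\), and \(\iota\) exchanges them. Thus \(\iota A\ne A\), and \(\iota A\) is the complement of \(A\). Let \(P\) be the union of the closed cells in \(A\). Then \(\Sigma=P\cup\iota P\), and consequently \(\Phi\subset P\cap\iota P\).

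Conversely, let \(\tau\) be a cell of \(P\cap\iota P\). It is a face of an \(n\)-cell in \(A\) and of an \(n\)-cell not in \(A\). The link of \(\tau\) is a pair of points or a connected rational homology manifold. So these two cells are joined by a chain of adjacent \(n\)-cells around \(\tau\). At some step the chain crosses a cell of \(\partial A=[\Phi]\) that contains \(\tau\). Hence \(\tau\subset\Phi\). Thus \(P\cap\iota P=\Phi\), and \(P\to Q\) is an isomorphism.

(b) By (a) and Theorem \ref{thm:reflection}, \(\Sigma\) is the union of two contractible subcomplexes. Therefore all cup products of classes of positive degree vanish, with any coefficients. By Poincar\'e duality, \(\rH^{i}(\Sigma,k)=0\) for \(0<i<n\) and every field \(k\). So \(\Sigma\) is an integral homology sphere.

The Mayer--Vietoris sequence gives \(\widetilde{\rH}_{0}(\Phi,\mathbb{Z})\simeq\rH_{1}(\Sigma,\mathbb{Z})=0\). Thus \(\Phi\) is connected, and \(\Sigma\) is simply connected by van Kampen's theorem. Hence \(\Sigma\) is homotopy equivalent to \(S^{n}\). The last assertion follows from the topological Poincar\'e conjecture, which is a theorem in all dimensions.

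(c) A collapsible PL manifold is a PL ball. The proof of (a) shows that \(\Phi\) is the union of its closed \((n-1)\)-cells, so \(\Phi=\partial Q\) by \eqref{eq:boundary}. Hence \(\Sigma\) is the double of a PL ball.
\end{proof}

\begin{corollary}\label{cor:five}
Consider a maximal Kulikov degeneration of Calabi--Yau double covers of dimension \(n\le5\) with \(\rH^{1}(Y,\FF_{2})=0\). Then \(\Sigma\) is homeomorphic to \(S^{n}\).
\end{corollary}
\begin{proof}
As in \cite{KX}, we show by induction on \(d\le4\) that every \(d\)-dimensional link in a Kulikov model is a topological sphere. This is clear for \(d\le1\). For \(2\le d\le4\), the link is a closed manifold by induction, and it is a simply connected rational homology sphere by Theorem \ref{thm:KX}. In these dimensions Poincar\'e duality leaves no room for torsion. So the link is a homotopy sphere, hence a sphere. Thus \(\Sigma\) is a manifold, and Theorem \ref{thm:sphere}(b) applies.
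\end{proof}

\begin{instance}[Gauge fixed double covers]\label{ex:nef}
We use the notation of \cite{HLLY}. Let \(\Delta=\Delta_{1}+\cdots+\Delta_{r}\) be a nef-partition on a toric manifold \(X\). The dual polytope is
\[
\nabla=\{u\in N_{\mathbb{R}}:\langle m,u\rangle\ge-1\text{ for all }m\in\Delta_{1}\cup\cdots\cup\Delta_{r}\}.
\]
Let \(g_{i}\) be a general Laurent polynomial with Newton polytope \(\Delta_{i}\). Consider the degenerating double cover of \(X\) given on the torus by
\[
y^{2}=f_{1}\cdots f_{r},\qquad f_{i}=1+tg_{i}.
\]
Let \(A_{T}\) be the log discrepancy function of \(X\times\mathbb{A}^{1}\) with its toric boundary. Then \(Q\) is the locus where
\[
A(v)=A_{T}(v)-\tfrac12\textstyle\sum_{i}v(f_{i})
\]
attains its minimum among the valuations with \(v(t)=1\).

Choose a smooth toric modification of \(X\times\mathbb{A}^{1}\) that resolves the linear systems spanned by \(1\) and the monomials \(tz^{m}\), \(m\in\Delta_{i}\cap M\). Let \(Z_{i}\) be the moving part of the divisor of \(f_{i}\). If \(u\in N_{\mathbb{R}}\) is the restriction of \(v\) to the characters, then
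\[
v(f_{i})=v(Z_{i})+\varphi_{i}(u),\qquad
\varphi_{i}(u)=\min\Bigl\{0,\,1+\min_{m\in\Delta_{i}}\langle m,u\rangle\Bigr\}.
\]
By Bertini's theorem, the \(Z_{i}\) and the toric boundary form a simple normal crossing divisor. Hence \(\sum_{i}v(Z_{i})\le A_{T}(v)\), and
\[
A(v)\ge\tfrac12A_{T}(v)-\tfrac12\textstyle\sum_{i}\varphi_{i}(u)\ge0 .
\]
We have \(A(v)=0\) exactly when \(v\) is toric and \(u\in\nabla\). Thus \(Q=\nabla\).

Over the interior of \(\nabla\), the initial form of \(f_{1}\cdots f_{r}\) is \(1\). Over the boundary it has a nonempty reduced zero divisor in the torus, so it is not a square. Therefore \(\Sigma\) is the double of \(\nabla\), the polytope that defines the base of the mirror in \cite{HLLY}.
\end{instance}

\section{The mirror of a Calabi--Yau double cover}
In this section the fibers \(Y_{s}\), \(s\neq 0\), are assumed to be smooth.

\subsection{The intrinsic mirror}
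Choose an \(\iota\)-equivariant projective log resolution \(\cW\to\cY\) that is an isomorphism outside \(Y_{0}\). Let \(\sum m_{i}D_{i}\) be its special fiber, and put \(D=\sum D_{i}\). After blowing up the strata in order of increasing dimension, all nonempty intersections of the \(D_{i}\) are connected. We have \(K_{\cW}+D\sim\sum a_{i}D_{i}\), where \(a_{i}\ge0\) is the log discrepancy of \(D_{i}\) with respect to \((\cY,Y_{0})\). The skeleton \(\Sigma\) is the simplicial subcomplex of \(\cD(D)\) spanned by the vertices with \(a_{i}=0\).

Let \(\Lambda\) be the set of integral points of the cone over \(\Sigma\). These are the vectors \(p=(p_{i})\) of non-negative integers supported on a simplex of \(\Sigma\). Put \(\deg p=\sum m_{i}p_{i}\).

Fix an \(\iota\)-invariant relatively ample class \(L\) on \(\cW\). We use the ring of Gross and Siebert \cite[\S1]{GS}, with a curve class \(\beta\) specialized to \(q^{L\cdot\beta}\):
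\[
R=\bigoplus_{p\in\Lambda}\CC[[q]]\,\vartheta_{p},\qquad
\vartheta_{p}\cdot\vartheta_{p'}=\sum_{r,\beta}N^{\beta}_{pp'r}\,q^{L\cdot\beta}\,\vartheta_{r}.
\]
We need only the following properties.
\begin{itemize}
\item[(i)] \(R\) is a commutative associative \(\CC[[q]]\)-algebra with unit \(\vartheta_{0}\), graded by \(\deg\).
\item[(ii)] \(R/qR\) is the Stanley--Reisner ring of \(\Sigma\), and the \(\vartheta_{p}\) are its monomials.
\item[(iii)] The numbers \(N^{\beta}_{pp'r}\) are punctured Gromov--Witten invariants of \((\cW,D)\). In particular they are preserved by automorphisms of \((\cW,D)\) over \(C\).
\end{itemize}
By (ii) and Nakayama's lemma, \(R\) is finitely generated. Thus \(\cY^{\vee}=\operatorname{Proj}R\) is flat and projective over \(\CC[[q]]\), of relative dimension \(n\). The \emph{intrinsic mirror} \(Y^{\vee}\) is its generic fiber.

By (iii) and the invariance of \(L\), the rule \(\vartheta_{p}\mapsto\vartheta_{\iota p}\) defines an involution \(\iota^{\vee}\) of \(R\). Write \(R=R^{+}\oplus R^{-}\) for the decomposition into eigenspaces, and let \(\pi^{\vee}\colon Y^{\vee}\to X^{\vee}\) be the quotient by \(\iota^{\vee}\). The graded ring \(R^{+}\) defines \(X^{\vee}\). It has a basis indexed by \(\Lambda/\iota\), which lies in the cone over \(Q\).

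\subsection{The mirror double cover}
\begin{theorem}\label{thm:mirror}
The scheme \(Y^{\vee}\) is reduced and Gorenstein, with \(\omega_{Y^{\vee}}\simeq\sO_{Y^{\vee}}\). Moreover:
\begin{itemize}
\item[(a)] the fixed locus of \(\iota^{\vee}\) on \(Y^{\vee}\) has dimension \(n-1\);
\item[(b)] \(X^{\vee}\) is Cohen--Macaulay, and \(\rH^{i}(X^{\vee},\sO_{X^{\vee}})=0\) for \(i>0\);
\item[(c)] the eigenspace decomposition of \(\pi^{\vee}_{\ast}\sO_{Y^{\vee}}\) is \(\sO_{X^{\vee}}\oplus\omega_{X^{\vee}}\).
\end{itemize}
\end{theorem}
\begin{proof}
Put \(\bar R=R/qR\). By Lemma \ref{lem:skeleton} and Theorem \ref{thm:reflection}, the complex \(\Sigma\) and all its links are rational homology spheres of the expected dimensions. Hence \(\bar R\) is Gorenstein, and its graded canonical module is \(\bar R\) \cite[\S\S5.6--5.7]{BH}. Since \(q\) is a regular element of degree zero, the same holds for \(R\). The ring \(R\) is reduced because \(\bar R\) is. This proves the first assertion, and shows that both fibers of \(\cY^{\vee}\) have \(h^{i}(\sO)=0\) for \(0<i<n\) and \(h^{n}(\sO)=1\). This step is standard; compare \cite{BaH}.

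It follows that \(\rH^{n}(\cY^{\vee},\sO)\) is free of rank one and commutes with base change. So \(\iota^{\vee}\) acts on it by a sign, which can be computed on the special fiber. Cover \(\operatorname{Proj}\bar R\) by the standard open sets attached to the vertices of \(\Sigma\). The part of multidegree zero of the \v{C}ech complex is the simplicial cochain complex of \(\Sigma\), compatibly with the involutions. Thus
\[
\rH^{n}(\operatorname{Proj}\bar R,\sO)\simeq\rH^{n}(\Sigma,\CC)
\]
equivariantly. The sign is \(-1\) by Theorem \ref{thm:reflection}.

The sheaf \(\sO_{X^{\vee}}\) is the invariant summand of \(\pi^{\vee}_{\ast}\sO_{Y^{\vee}}\), so (b) follows. By Serre duality, the generator of \(\omega_{Y^{\vee}}\) is anti-invariant. By duality for finite morphisms, \(\omega_{X^{\vee}}\) is the invariant part of \(\pi^{\vee}_{\ast}\omega_{Y^{\vee}}\). It is therefore isomorphic to the anti-invariant part \(\mathscr{M}\) of \(\pi^{\vee}_{\ast}\sO_{Y^{\vee}}\). This proves (c).

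For (a), let \(Z\subset X^{\vee}\) be the image of the fixed locus. The involution \(\iota\) fixes no \(n\)-simplex pointwise, so \(\iota^{\vee}\) fixes no component of \(\operatorname{Proj}\bar R\) pointwise. By semicontinuity, \(\dim Z\le n-1\).

Outside \(Z\), the cover is \'etale and \(\mathscr{M}\) is a line bundle with trivial square. Let \(\tau\) be the Riemann--Roch transformation to rational Chow groups \cite[\S18.3]{Fu}. The class \(\tau(\sO_{X^{\vee}})-\tau(\mathscr{M})\) vanishes on \(X^{\vee}\setminus Z\), so it is pushed forward from \(Z\). Hence, for sufficiently divisible \(k\),
\[
P(k)=\chi\bigl(X^{\vee},\sO(k)\bigr)-\chi\bigl(X^{\vee},\mathscr{M}(k)\bigr)
\]
is a polynomial in \(k\) of degree at most \(\dim Z\). When \(k\) is also large,
\[
P(k)=\operatorname{rank}R^{+}_{k}-\operatorname{rank}R^{-}_{k}
=\#\{p\in\Lambda:\deg p=k,\ \iota p=p\}.
\]
The set \(\Phi\) is a finite union of rational polytopes, and \(\dim\Phi=n-1\) by Theorem \ref{thm:reflection}. So the right side is at least \(ck^{n-1}\) for some \(c>0\). Therefore \(\dim Z\ge n-1\).
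\end{proof}

\begin{remark}
By (c), the cover \(\pi^{\vee}\) is determined by the multiplication map \(\omega_{X^{\vee}}^{\otimes2}\to\sO_{X^{\vee}}\), that is, by an anti-bicanonical section. By (a), its branch locus contains a divisor. This is the form that the mirror has by construction in \cite{HLLY}.
\end{remark}

\appendix
\section{A proof of Theorem \ref{thm:collapsible}}\label{app:collapsible}
The proof follows the strategy of \cite[Theorem 4]{dFKX}, where contractibility is proved. The additional point is that the Calabi--Yau type condition lets us use crepant modifications in place of resolutions. The dual complex is then never enlarged.

\subsection{Results used}
We need the following facts.
\begin{itemize}
\item[(1)] Let \((V,\Gamma)\) be dlt, and let \(V\dashrightarrow V^{+}\) be the divisorial contraction or flip of a \((K_{V}+\Gamma)\)-negative extremal ray \(\ell\). The new dual complex is obtained by deleting the cells of the strata that lie in the exceptional locus. If some component of \(\lfloor\Gamma\rfloor\) is positive on \(\ell\), the old complex collapses to the new one \cite[Lemma 16 and Theorem 19]{dFKX}.
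\item[(2)] Let \((V,\Gamma)\) be \(\QQ\)-factorial and dlt, and let \(g\colon V\to V'\) be a \((K_{V}+\Gamma)\)-Mori fiber space such that \(\lfloor\Gamma\rfloor\) does not dominate \(V'\). Then there is a quotient-dlt pair \((V',\Gamma')\) with \(\operatorname{Supp}\lfloor\Gamma\rfloor=g^{-1}(\operatorname{Supp}\lfloor\Gamma'\rfloor)\) and with the same dual complex. The dual complex of a quotient-dlt pair is PL homeomorphic to that of any dlt modification \cite[Corollary 38 and Proposition 40]{dFKX}.
\item[(3)] If \(X\) is of Calabi--Yau type and \(X\to Z\) is a surjective morphism with connected fibers onto a normal projective variety, then \(Z\) is of Calabi--Yau type \cite[Theorem 0.2]{Am}. The property is also preserved by birational contractions, including small modifications, by the negativity lemma.
\end{itemize}

\subsection{The proof}
We use induction on the dimension of the very general fiber \(X\). If it is zero, \(\cD(F)\) is a point. Assume that it is positive.

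\smallskip
\noindent\emph{Step 1. We may assume that \(K_{X}\) is not pseudo-effective.}
We have \(K_{X}\sim_{\QQ}-\Gamma\) with \(\Gamma\) effective, so there is nothing to do unless \(\Gamma=0\). In that case \(X\) is not canonical. Otherwise a resolution would carry a nonzero pluricanonical form, although it is rationally connected.

Hence there is a divisor \(E\) over \(\cX\) that dominates \(C\) and has discrepancy \(-b\), with \(0<b<1\). Since \(\cX\) is \(\QQ\)-factorial and klt, there is a projective birational morphism \(\mu\colon\cX_{1}\to\cX\) whose only exceptional divisor is \(E\) \cite[Corollary 1.4.3]{BCHM}. We have
\[
K_{\cX_{1}}+bE+F_{1}=\mu^{\ast}(K_{\cX}+F),
\]
where \(F_{1}\) is the reduced special fiber.

Let \((\cX_{2},bE_{2}+F_{2})\) be a \(\QQ\)-factorial dlt modification of this pair. Its exceptional divisors are log canonical places, so they lie over \(0\), and \(F_{2}\) is again the reduced special fiber. The pair is crepant birational to \((\cX,F)\), so \(\cD(F_{2})\) is PL homeomorphic to \(\cD(F)\). The pair \((\cX_{2},F_{2})\) is dlt. Its very general fiber is of Calabi--Yau type, with nonzero boundary cut out by \(bE_{2}\). We replace \(\cX\) by \(\cX_{2}\).

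\smallskip
\noindent\emph{Step 2. The minimal model program collapses \(\cD(F)\).}
For small \(\epsilon>0\), the pair \((\cX,F-\epsilon f^{\ast}0)\) is klt. Its log canonical divisor is numerically equivalent to \(K_{\cX}+F\) over \(C\), and is not pseudo-effective over \(C\). By \cite[Corollary 1.3.3]{BCHM}, there is a \((K_{\cX}+F)\)-minimal model program over \(C\) that ends with a Mori fiber space \(g\colon\cX_{m}\to\cZ\). At each stage the pair is \(\QQ\)-factorial and dlt, and its boundary is the reduced special fiber.

Consider one birational step, with extremal ray \(\ell\) and contraction \(h\). Let \(D_{j}\) be the components of the special fiber. If some \(D_{j}\cdot\ell>0\), the step is a collapse by (1).

Otherwise every \(D_{j}\cdot\ell\) is zero, because the full fiber has degree zero on \(\ell\). Then each \(D_{j}\) is the pullback of an effective \(\QQ\)-Cartier divisor \(D_{j}'\). Let \(W\) be a stratum, that is, a connected component of some \(\bigcap_{j\in J}D_{j}\). It is irreducible of codimension \(|J|\). Since \(h\) has connected fibers, \(W=h^{-1}(W')\) for a connected component \(W'\) of \(\bigcap_{j\in J}\operatorname{Supp}D_{j}'\). As \(W'\) has codimension at most \(|J|\), the morphism \(h\) is finite over its generic point, and hence is an isomorphism there. So no stratum lies in the exceptional locus, and the dual complex is unchanged by (1).

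It follows that \(\cD(F)\) collapses to the dual complex \(\cD(F_{m})\) of the special fiber of \(\cX_{m}\).

\smallskip
\noindent\emph{Step 3. Descent to the base.}
The divisor \(F_{m}\) does not dominate \(\cZ\), because \(\cZ\) dominates \(C\). By (2), there is a quotient-dlt pair on \(\cZ\) whose coefficient one part is the reduced special fiber, and whose dual complex is \(\cD(F_{m})\). Its log canonical centers lie over \(0\).

Take a \(\QQ\)-factorial dlt modification \(\cZ'\) of this pair, and let \(G\) be the reduced special fiber of \(\cZ'\). Then \((\cZ',G)\) is dlt, and \(\cD(G)\) is PL homeomorphic to \(\cD(F_{m})\).

The very general fiber of \(\cZ'\) is a small modification of that of \(\cZ\). It is dominated by \(X\), so it is rationally connected. It is of Calabi--Yau type by (3), and its dimension is less than \(\dim X\). By induction, \(\cD(G)\) is collapsible. Hence so are \(\cD(F_{m})\) and \(\cD(F)\). \qed

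\end{document}
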